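# Completely scrambled diffeomorphisms of spheres and balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homeomorphism is completely scrambled if every pair of distinct points is a Li–Yorke pair. We prove that the sphere $S^n$ admits such a homeomorphism if and only if $n\ge3$, that the closed ball $\mathbb B^n$ does if and only if $n\ge4$, and that the only compact surface which does is the projective plane. The examples are $C^\infty$. They can be taken weakly mixing and uniformly rigid. On spheres and balls they can instead be taken topologically mixing, with every finite tuple of points recurrent.

## 1. Introduction

Let $f$ be a homeomorphism of a compact metric space $(M,d)$ with at least two points.

- $f$ is *proximal* if $\liminf_{k\to\infty} d(f^kv,f^kw)=0$ for all $v,w$. Equivalently, its only minimal set is a fixed point [FHLO, §3].
- $f$ is *completely scrambled* if it is proximal and $\limsup_{k\to\infty} d(f^kv,f^kw)>0$ whenever $v\ne w$.
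- $f$ is *completely strongly scrambled* if it is proximal and every point of $M^2$ is recurrent under $f\times f$. Recurrence always means forward recurrence.
- $f$ is *uniformly rigid* if $f^{q_k}\to\mathrm{id}$ uniformly for some $q_k\to\infty$.

A proximal uniformly rigid system is completely strongly scrambled, and therefore completely scrambled. Mixing and weak mixing are meant in the topological sense.

### Previous results

Huang and Ye [HY] constructed non-transitive completely scrambled homeomorphisms on continua of every dimension. Foryś, Huang, Li and Oprocha [FHLO, Theorem A] proved that weakly mixing, proximal, uniformly rigid systems exist. Their phase spaces are continua of unknown dimension, and they asked for weakly mixing examples, and for completely strongly scrambled examples, in prescribed dimensions.

Shimomura [S] gave a transitive completely scrambled homeomorphism of the Cantor set. Boroński, Kupka and Oprocha [BKO] gave a mixing one. They also gave transitive examples on continua, and weakly mixing examples on compacta, of every dimension $n\geq1$. Oprocha [O] gave a weakly mixing example on the Lelek fan, and hence on continua of every dimension.

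To my knowledge, no completely scrambled homeomorphism was known on any compact manifold, and no mixing one on any continuum. The mixing example of [BKO] is not completely strongly scrambled, since no zero-dimensional system is [FHLO, §5].

### New results

**Theorem 1.** *Let $M=S^n$ with $n\ge3$, or $M=\mathbb B^n$ with $n\ge4$. There is a $C^\infty$ flow on $M$ whose time-one map $f$ is weakly mixing, proximal and uniformly rigid. Moreover, for every $m$, the orbit closure of every point of $M^m$ under $f\times\dots\times f$ is weakly mixing.*

The last property is equivalent to weak mixing of the enveloping semigroup [AGW, §3]. Theorem 1 therefore also answers positively the closing problem of Akin, Glasner and Weiss [AGW]: is there a nontrivial connected metric system with trivial mincenter whose enveloping semigroup is weakly mixing?

A nontrivial mixing system cannot be uniformly rigid. It can, however, keep the recurrence of all finite tuples.

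**Theorem 2.** *On each manifold $M$ of Theorem 1 there is a $C^\infty$ flow whose time-one map is mixing and proximal, and for which every point of $M^m$ is recurrent, for every $m$. In particular, this map is mixing and completely strongly scrambled.*

The dimension bounds are sharp, even without smoothness or transitivity.

**Theorem 3.** *A compact manifold of dimension $1$ or $2$, with or without boundary, admits a completely scrambled homeomorphism if and only if it is $\mathbb{RP}^2$. On $\mathbb{RP}^2$ there is a weakly mixing, proximal, uniformly rigid $C^\infty$ diffeomorphism. Consequently, $S^n$ admits a completely scrambled homeomorphism if and only if $n\ge3$, and $\mathbb B^n$ does if and only if $n\ge4$.*

I do not determine which other manifolds of dimension at least $3$ admit such maps, nor whether mixing examples exist on continua of dimension $1$ or $2$.

### Method

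On a compact subset of $\mathbb R^3$, a translation flow looks, in suitable coordinates, like a rotation about a distant axis. A rotation is a limit of screw motions, and a screw motion is conjugate to a translation. We alternate between the two: rotations give recurrence, and translations exclude compact invariant sets.

This is a variant of the approximation method of Anosov and Katok [AK], in the Baire category form of Fathi and Herman [FH]. Slowing a flow down to obtain mixing is also a classical idea. The new point in Theorem 2 is to do so without losing the recurrence of any tuple. The existence part of Theorem 3 is a routine use of the method of [AK, FH]. The non-existence part rests on work of Le Roux [LR].

## 2. Straight vector fields

In §§2–5, $M$ is as in Theorem 1, with its standard metric $d$. Fix $p\in M$, with $p\in\partial M$ if $M$ is a ball, and put $W=M\setminus\{p\}$. Let
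$$Z=\mathbb R^{n-3}\ \text{ for the sphere},\qquad Z=\mathbb R^{n-4}\times[0,\infty)\ \text{ for the ball},\qquad Q=\mathbb R^2\times Z .$$
Then $W$ is diffeomorphic to $Q\times\mathbb R$. Fix compact sets $K_1\subset K_2\subset\cdots\subset W$ whose interiors cover $W$. Fix a base $U_1,U_2,\dots$ of nonempty open subsets of $W$, and put $\mathcal U_k=\{U_1,\dots,U_k\}$.

Let $\mathcal F$ be the Fréchet space of $C^\infty$ vector fields on $M$ that are tangent to $\partial M$ and vanish to infinite order at $p$. Give it a complete translation-invariant metric. The flow $\varphi^X_t(w)$ of $X\in\mathcal F$ is jointly continuous in $(X,t,w)$. We use the following fact.

**(F)** *Given finitely many smooth fields $Y_i$ on $W$ tangent to the boundary, there is a smooth function $\sigma>0$ on $W$ with $\sigma Y_i\in\mathcal F$ for all $i$.*

Indeed, take $\sigma=\sum c_j\zeta_j$, where $(\zeta_j)$ is a locally finite partition of unity with compact supports and the $c_j>0$ decrease fast enough.

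Call $X\in\mathcal F$ *straight* if some diffeomorphism $(P,s):W\to Q\times\mathbb R$ carries $X$ to a positive function times $\partial_s$. We call $P=(x,y,z)$ a *projection* of $X$. Its fibres are the orbits of $X$ in $W$. Composing $P$ with a diffeomorphism of $Q$ gives another projection. Straight fields exist by (F).

*Cylindrical coordinates* are a diffeomorphism $(x,re^{i\theta},z):W\to\mathbb R\times\mathbb C\times Z$.

**(S)** *If the flow of $X\in\mathcal F$ preserves $r$ and $z$, and $dx(X)>0$ on $W$, then $X$ is straight.*

Indeed, the sets where $r,z$ are constant and $|x|\le c$ are compact. So $X/dx(X)$ is complete, and its flow identifies $W$ with $\{x=0\}\times\mathbb R=Q\times\mathbb R$.

In particular, put
$$Y_\varepsilon=\partial_\theta+\varepsilon\partial_x,\qquad \varepsilon>0 .$$
Every field in $\mathcal F$ that is a positive function times $Y_\varepsilon$ is straight, with projection
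$$P_\varepsilon=(re^{i(\theta-x/\varepsilon)},z).$$

Let $\mathcal P_k$ be the set of $X\in\mathcal F$ with no forward orbit contained in $K_k$. It is open by compactness, and it contains all straight fields.

**(P)** *If $X\in\bigcap_k\mathcal P_k$, then $f=\varphi^X_1$ is proximal.*

Indeed, a minimal set $L\neq\{p\}$ of $f$ would give a compact flow-invariant set $\varphi^X_{[0,1]}(L)\subset W$.

**Lemma 1 (bending).** *Let $X$ be straight with projection $P$, let $K\subset W$ be compact, and let $\mathcal O\subset\mathcal F$ be an open neighbourhood of $X$. There are cylindrical coordinates, a number $R>2$, a compact set $B$ with $K\subset B\subset W$, and a smooth $\chi\ge0$ supported in $B$, such that $\chi\partial_\theta\in\mathcal O$ and*
$$r>0,\qquad |\theta|\le1,\qquad P=(x,r-R,z)\qquad\text{on }B. \tag{1}$$

*Proof.* Since $X$ is flat at $p$, there is a compactly supported smooth $\zeta:W\to[0,1]$, equal to $1$ on $K$, with $\zeta X\in\mathcal O$. Put $B=\operatorname{supp}\zeta$. Choose $L>1$ with $|y|,|s|\le L$ on $B$, and put $R=2L$.

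The map $(y,s)\mapsto(R+y)e^{is/L}$ is an orientation-preserving embedding of the closed disc of radius $3L/2$ about $0$. By the disc theorem [H, Chapter 8], it extends to a diffeomorphism $\mathbb R^2\to\mathbb C$. Together with $x$ and $z$, this gives cylindrical coordinates satisfying (1). On $B$, the field $X$ is a positive multiple of $\partial_\theta$, so $\zeta X=\chi\partial_\theta$ with $\chi$ as required. ∎

By a *circle* we mean an orbit of $\partial_\theta$ in $\{r>0\}$. Circles are labelled by $u=(x,r,z)$.

**Lemma 2 (closing).** *In the situation of Lemma 1, let $D$ be a compact set of circles whose union $\mathbb T$ contains $B$. There is a smooth $\rho>0$ on $W$ such that $\rho\partial_\theta\in\mathcal O$, $\rho\partial_x\in\mathcal F$, and all circles of $D$ have the same integer period $q$ under $\rho\partial_\theta$. The integer $q$ can be taken arbitrarily large.*

*Proof.* Take $\sigma$ from (F) for $\partial_\theta$ and $\partial_x$. Change it on a compact set so that $\sigma=1$ on $\mathbb T$. Choose a smooth compactly supported $h=h_1(u)h_2(\theta)$ with values in $[0,1]$, where $h_1$ is supported in $\{r>0\}$ and equals $1$ near $D$, and $h_2$ is supported in $(2,4)$ and equals $1$ near $\pi$. Then $h=0$ on $B$. Put
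$$\rho_\mu=\chi+\delta\sigma(1-h+\mu h),\qquad 0\le\mu\le1,$$
with $\delta>0$ fixed so small that $\rho_0\partial_\theta\in\mathcal O$.

For $\mu>0$, the period of the circle $u\in D$ under $\rho_\mu\partial_\theta$ is $T(u)+c(\mu)$, where
$$T(u)=\int_0^{2\pi}\frac{d\theta}{\rho_1(u,\theta)},\qquad c(\mu)=\frac1\delta\int_0^{2\pi}\Big(\frac1{1-h_2+\mu h_2}-1\Big)d\theta .$$
The function $T$ is smooth on $\{r>0\}$. The function $c$ is continuous and tends to $\infty$ as $\mu\to0$.

Choose a smooth $g$, compactly supported in $\{h=1\}$, with $\int_0^{2\pi} g(u,\theta)\,d\theta=-T(u)$ for $u\in D$. A product of $-T(u)$, a cutoff in $u$ and a bump in $\theta$ will do. Put
$$\rho=\frac{\rho_\mu}{1+g\rho_\mu}.$$
On $\operatorname{supp}g$ we have $\rho_\mu=\delta\mu\sigma$. Hence $\rho$ is smooth and positive for small $\mu>0$, and $\rho\partial_\theta\to\rho_0\partial_\theta$ in $\mathcal F$ as $\mu\to0$. Outside a compact set $\rho=\delta\sigma$, so $\rho\partial_x\in\mathcal F$.

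Since $1/\rho=1/\rho_\mu+g$, every circle of $D$ has period $c(\mu)$. Choose a small $\mu$ for which $c(\mu)$ is a large integer. ∎

Note that $\rho\partial_\theta$ is the limit in $\mathcal F$ of the straight fields $\rho Y_\varepsilon$ as $\varepsilon\to0$.

## 3. Brakes

In this section, $\mathcal U$ and $\mathcal V$ are finite families of nonempty open subsets of $W$.

A *brake* is a smooth compactly supported function $\beta:W\to[0,1]$. Write
$$[X]_\beta=\{(1-\lambda\beta)X:\ 0\le\lambda\le1\}.$$
This set is compact. If $\mathcal O\subset\mathcal F$ is open, then $[X]_\beta\subset\mathcal O$ is an open condition on $X$.

Say that $(X,\beta)$ is *$(\mathcal U,a)$-ready* if, for all $U,V\in\mathcal U$, there are continuous maps $\gamma:[0,1]\to U$ and $T:[0,1]\to(0,a)$ such that the orbit segments
$$J_\tau=\{\varphi^X_t(\gamma(\tau)):0\le t\le T(\tau)\}$$
satisfy the following: every $J_\tau$ ends in $V$, $J_0$ misses $\operatorname{supp}\beta$, and $J_1$ meets the interior of $\{\beta=1\}$. This too is an open condition on $X\in\mathcal F$.

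Let $\mathcal M(\mathcal U,a,b)$ be the set of $X\in\mathcal F$ such that $\varphi^X_t(U)\cap V\ne\emptyset$ for all $U,V\in\mathcal U$ and all $t\in[a,b]$. It is open, because $[a,b]$ is compact.

**Lemma 3.** *Let $\mathcal K\subset\mathcal F$ be compact, and suppose that $(X,\beta)$ is $(\mathcal U,a)$-ready for all $X\in\mathcal K$. For each $b>a$ there is $\lambda\in(0,1)$ such that $(1-\lambda\beta)X\in\mathcal M(\mathcal U,a,b)$ for all $X\in\mathcal K$.*

*Proof.* For $\lambda<1$, the flow of $(1-\lambda\beta)X$ traverses $J_\tau$ in time
$$T_\lambda(\tau)=\int_0^{T(\tau)}\frac{dt}{1-\lambda\beta(\varphi^X_t(\gamma(\tau)))} .$$
This is continuous in $\tau$. We have $T_\lambda(0)<a$ and $T_\lambda(1)\ge l/(1-\lambda)$ for some $l>0$. The same $\gamma,T,l$ can be used for all fields near $X$, so by compactness one $l$ serves for all of $\mathcal K$ and all $U,V$. Take $\lambda$ with $l/(1-\lambda)>b$ and apply the intermediate value theorem. ∎

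Let $A\subset W$ be compact. Say that a straight field *separates $\mathcal U$ from $A$* if, for some projection $P$, there is a compact convex set $C\subset Q$ with
$$P(A)\subset C,\qquad P(U)\not\subset C\quad\text{for all }U\in\mathcal U .$$
This always holds if $A=\emptyset$. It is unaffected by multiplying the field by a positive function.

**Lemma 4.** *Suppose that $X$ separates $\mathcal U$ from $A$. By choosing $P$ suitably in Lemma 1, we can arrange that:*

1. *$A\subset B\cap\{r<R-1\}$;*
2. *for some $z_0$, each $U\in\mathcal U$ meets both halves, $x<0$ and $x>0$, of the cylinder $\{r=R,\ z=z_0\}$;*
3. *for every $\varepsilon>0$, every positive multiple of $Y_\varepsilon$ in $\mathcal F$ separates $\mathcal U$ from each compact subset of $\{r\le R+1\}$.*

*Proof.* Take $P$ and $C$ as in the definition. Translate so that $y<-1$ on $C$, and fix an interior point $z_0$ of $Z$. Since $C$ is compact and convex and $\dim Q\ge2$, the manifold $\operatorname{int}Q\setminus C$ is connected. Its compactly supported diffeomorphisms therefore act transitively on tuples of distinct points of any given length.

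Each $P(U)$ meets this manifold in a nonempty open set. After composing $P$ with such a diffeomorphism, we may assume that each $P(U)$ contains points $(x^-,0,z_0)$ and $(x^+,0,z_0)$ with $x^-<0<x^+$, and a point with $y>1$.

Apply Lemma 1 after enlarging $K$ to contain $A$ and, for each $U$, preimages in $U$ of these three points. Then (1) gives assertions 1 and 2, and shows that each $U$ meets $\{r>R+1\}$. For assertion 3, use the projection $P_\varepsilon$ and the product of the closed disc of radius $R+1$ with a large compact convex subset of $Z$. ∎

**Lemma 5 (installing a brake).** *Suppose that $X$ separates $\mathcal U$ from $A$. Let $\mathcal O$ be an open neighbourhood of $X$, let $K\subset W$ be compact, and let $\mathcal V$ be given. There are a straight field $X'$, a brake $\beta$, a number $a$, and compact sets $E,G$ with $K=E\cup G$, such that:*

1. *$[X']_\beta\subset\mathcal O$, and $\operatorname{supp}\beta$ misses $A\cup K$;*
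2. *$(X',\beta)$ is $(\mathcal U,a)$-ready, with all the segments $J_\tau$ missing $A$;*
3. *no orbit of $X'$ meets both $G$ and $\operatorname{supp}\beta$;*
4. *$E\cap A=\emptyset$, and $X'$ separates $\mathcal U$ from $A\cup E\cup\operatorname{supp}\beta$;*
5. *$X'$ separates $\mathcal V$ from $\operatorname{supp}\beta$.*

*Proof.* Apply Lemmas 1 and 4. Let $o$ be the point with $x=0$, $r=R$, $\theta=\pi$, $z=z_0$. It lies outside $B$. Its orbit under $Y_\varepsilon$ is the helix
$$\{r=R,\ z=z_0,\ \theta=\pi+x/\varepsilon\}.$$
Fix $\varepsilon>0$ so small that $\chi Y_\varepsilon\in\mathcal O$ and this helix meets each $U\in\mathcal U$ both before and after $o$. This is possible by Lemma 4(2).

Take a radial segment $I\subset\{|r-R|<\tfrac12\}$ from a point $o'\neq o$ to $o$. If $I$ is short enough, then for each $U\in\mathcal U$ the flow of $Y_\varepsilon$ carries $I$ into $U$ at some negative time and at some positive time.

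Choose a brake $\beta$ equal to $1$ near $o$, with support so small that:

- it lies in $\{|r-R|<\tfrac12\}$;
- it misses $B$ and the orbit of $o'$;
- the convex hull of its image under $P_\varepsilon$ contains none of the sets $P_\varepsilon(V)$, $V\in\mathcal V$.

Take $\sigma$ from (F) for $Y_\varepsilon$, and put $X'=(\chi+\delta\sigma)Y_\varepsilon$. Then
$$(1-\lambda\beta)X'=\chi Y_\varepsilon+\delta(1-\lambda\beta)\sigma Y_\varepsilon .$$
So assertion 1 holds if $\delta>0$ is small.

For $U,V\in\mathcal U$, the orbit segments running from $U$ through $I$ to $V$ give assertion 2 for all large $a$. They miss $A$ because $r$ is constant on orbits.

Finally, put
$$E=K\cap\{|r-R|\le\tfrac12\},\qquad G=K\cap\{|r-R|\ge\tfrac12\}.$$
Assertion 3 holds because $r$ is constant on orbits. Assertion 4 follows from Lemma 4, and assertion 5 from the choice of $\beta$. ∎

For a compact set $G\subset W$, define the open set
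$$\mathcal R(G,q,\eta)=\{X\in\mathcal F:\ d(\varphi^X_q(w),w)<\eta\text{ for all }w\in G\}.$$

**Lemma 6 (closing away from a brake).** *Suppose that $X$ separates $\mathcal U$ from $A$, and that no orbit of $X$ meets both $G$ and $\operatorname{supp}\beta$. Let $\eta>0$. Every neighbourhood of $X$ contains a straight field $X'$ that separates $\mathcal U$ from $A$ and satisfies $[X']_\beta\subset\mathcal R(G,q,\eta)$ for some integer $q$. Any lower bound on $q$ may be prescribed.*

*Proof.* Apply Lemmas 1 and 4 with $K=G\cup\operatorname{supp}\beta$, and then Lemma 2. By (1), the circles meeting $G$ miss $\operatorname{supp}\beta$. So the time-$q$ map of every field in $[\rho\partial_\theta]_\beta$ is the identity on $G$. Take $X'=\rho Y_\varepsilon$ with $\varepsilon$ small. Separation follows from Lemma 4. ∎

## 4. Proof of Theorem 2

The construction has rounds $k=1,2,\dots$, and round $k$ has $k+1$ steps. Each step makes all points of $K_k$ outside an exceptional set return simultaneously. The exceptional sets within one round are pairwise disjoint.

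Number all steps consecutively by $i=1,2,\dots$, and let $k(i)$ be the round containing step $i$. After step $i$ we will have a straight field $X_i$, a brake $\beta_i$, a number $a_i$, a compact set $A_i\subset W$ and an open set $\mathcal O_i\subset\mathcal F$, such that:

- **(a)** $[X_i]_{\beta_i}\subset\mathcal O_i$;
- **(b)** $(X_i,\beta_i)$ is $(\mathcal U_{k(i)},a_i)$-ready;
- **(c)** $\operatorname{supp}\beta_i\subset A_i$, and $X_i$ separates $\mathcal U_{k(i+1)}$ from $A_i$.

Start with any straight $X_0$, and with $\beta_0=0$, $a_0=0$, $A_0=\emptyset$, $\mathcal O_0=\mathcal F$, $k(0)=0$, $\mathcal U_0=\emptyset$. We now describe step $i$, writing $k=k(i)$.

**Install a new brake.** Choose an open neighbourhood $\mathcal N$ of $X_{i-1}$, of diameter less than $2^{-i}$, such that for each $Y\in\mathcal N$ we have $[Y]_{\beta_{i-1}}\subset\mathcal O_{i-1}$ and $(Y,\beta_{i-1})$ is $(\mathcal U_{k(i-1)},a_{i-1})$-ready.

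Apply Lemma 5 to $X_{i-1}$ with
$$\mathcal U=\mathcal U_k,\quad A=A_{i-1},\quad \mathcal O=\mathcal N,\quad K=K_k,\quad \mathcal V=\mathcal U_{k+1}.$$
It gives $X',\beta_i,a_i,E_i,G_i$. We may increase $a_i$ so that $a_i>a_{i-1}+1$.

If $i$ is the last step of its round, put $A_i=\operatorname{supp}\beta_i$. Otherwise put $A_i=A_{i-1}\cup E_i\cup\operatorname{supp}\beta_i$. In both cases $X'$ separates $\mathcal U_{k(i+1)}$ from $A_i$.

**Apply the old brake.** Put $\mathcal M_i=\mathcal M(\mathcal U_{k(i-1)},a_{i-1},a_i)$. Apply Lemma 3 to the compact set $[X']_{\beta_i}\subset\mathcal N$ and the brake $\beta_{i-1}$. It gives $\lambda<1$ such that $X''=(1-\lambda\beta_{i-1})X'$ satisfies
$$[X'']_{\beta_i}\subset\mathcal O_{i-1}\cap\mathcal M_i .$$
The field $X''$ is straight, with the same orbits and projections as $X'$. Moreover:

- $(X'',\beta_i)$ is $(\mathcal U_k,a_i)$-ready, because the relevant segments miss $A_{i-1}\supset\operatorname{supp}\beta_{i-1}$.
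- $[X'']_{\beta_i}$ has diameter less than $2^{-i}$. Indeed, the two brakes have disjoint supports, so this set is a translate of $[X']_{\beta_i}$.
- $[X'']_{\beta_i}\subset\mathcal P_k$, because all its members agree on $K_k$ with the straight field $X''$.

**Close up.** The displayed inclusion and these three properties are open conditions on $X''$. By Lemma 5(3), Lemma 6 applies to $X''$, $G_i$ and $\beta_i$. It gives a straight $X_i$ satisfying (b) and (c), and an integer $q_i>i$, such that $[X_i]_{\beta_i}$ has diameter less than $2^{-i}$ and lies in
$$\mathcal O_{i-1}\cap\mathcal M_i\cap\mathcal P_k\cap\mathcal R(G_i,q_i,1/i). \tag{2}$$
Let $\mathcal O_i$ be an open neighbourhood of $[X_i]_{\beta_i}$, of diameter less than $2^{-i}$, whose closure lies in (2). This completes the step.

**The limit.** By completeness, $\bigcap_i\mathcal O_i$ consists of a single field $X\in\mathcal F$. It lies in all the sets (2). Let $f=\varphi^X_1$. By (P), $f$ is proximal.

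If $U,V\in\mathcal U_{k(i)}$, then $\varphi^X_t(U)\cap V\ne\emptyset$ for every $t\ge a_i$, because $X\in\mathcal M_j$ for all $j>i$. Since $W$ is dense in $M$, the map $f$ is mixing.

Finally, let $w_1,\dots,w_m\in M$. To prove recurrence we may discard those equal to the fixed point $p$. Take any $k\ge m$ such that $K_k$ contains all the $w_j$. The $k+1$ sets $E_i$ of round $k$ are pairwise disjoint, because $E_i$ misses $A_{i-1}$, which contains the earlier ones of that round. So one of them, say $E_i$, contains no $w_j$. All the $w_j$ then lie in $G_i$, and
$$d(f^{q_i}w_j,w_j)<1/i\qquad(j=1,\dots,m).$$
Letting $k\to\infty$ shows that $(w_1,\dots,w_m)$ is recurrent. ∎

## 5. Proof of Theorem 1

The assertion about orbit closures needs an arithmetic lemma. Write $\|\xi\|$ for the distance from $\xi$ to $\mathbb Z$.

**Lemma 7.** *Fix $m\geq1$, $\omega_0\in\mathbb R$ and $\eta,c\in(0,1)$. The following holds for every sufficiently large prime $\Lambda$. Whenever $|\omega_j-\omega_0|\le\eta$ for $j=1,\dots,m$, there are positive integers $\nu,t$ with $t+\nu+1\le c\Lambda^2$ and*
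$$\|\omega_js+s^2/\Lambda^2\|<5\eta\qquad\text{for }1\le j\le m\text{ and }s\in\{\nu,\ t,\ t+\nu+1\}.$$

*Proof.* Put $\Theta=\lceil1/\eta\rceil^m$. By the pigeonhole principle, for any $\alpha\in\mathbb R^m$ and any integer $N\ge1$, at least $N/\Theta-1$ integers $b\in[1,N]$ satisfy $\|b\alpha_j\|\le\eta$ for all $j$.

Choose a real trigonometric polynomial of mean zero,
$$F(\xi)=\sum_{0<|h|\le H}F_he^{2\pi ih\xi},$$
such that $F(\xi)\ge1$ whenever $\|\omega_0+\xi\|\ge\eta$. One is obtained by approximating a continuous function of mean zero that is at least $2$ on this set. Put $C=\sum|F_h|$, and fix $N$ with $N/\Theta-1>3\Theta C^2/c$.

Consider the sets of integers
$$I=\{1\le\nu\le N:\ \|\nu\omega_j\|\le\eta\text{ for }1\le j\le m\},$$
$$J=\{1\le l\le c\Lambda/2:\ \|l\Lambda\omega_j\|\le\eta\text{ for }1\le j\le m\}.$$
Then $|I|>3\Theta C^2/c$. Also $|J|\ge c\Lambda/(3\Theta)$ for large $\Lambda$, uniformly in $\omega_1,\dots,\omega_m$.

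We claim that some $\nu\in I$ and $l\in J$ satisfy
$$\|\omega_0+2l(\nu+1)/\Lambda\|<\eta. \tag{3}$$
Suppose not. Then $g(l)=\sum_{\nu\in I}F(2l(\nu+1)/\Lambda)$ is at least $|I|$ on $J$. Assume $\Lambda>\max(2,H,N)$. For fixed $0<|h|\le H$, the functions $l\mapsto e^{4\pi ihl(\nu+1)/\Lambda}$, $\nu\in I$, are distinct characters of $\mathbb Z/\Lambda\mathbb Z$. Hence the normalized $L^2$ norm of $g$ is at most $C|I|^{1/2}$. This gives $|I|^2c/(3\Theta)\le C^2|I|$, a contradiction.

Take $\nu,l$ satisfying (3), and put $t=l\Lambda$. For large $\Lambda$ we have $(N+1)^2/\Lambda^2<\eta$ and $t+\nu+1\le c\Lambda^2$. The estimates for $s=\nu$ and $s=t$ are immediate. For $s=t+\nu+1$ we have, modulo $1$,
$$\omega_js+\frac{s^2}{\Lambda^2}\equiv\omega_jt+\omega_j\nu+(\omega_j-\omega_0)+\Big(\omega_0+\frac{2l(\nu+1)}\Lambda\Big)+\frac{(\nu+1)^2}{\Lambda^2}.$$
Each of the five terms is within $\eta$ of an integer, and the last two strictly so. ∎

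Let $\mathcal S$ be the closure in $\mathcal F$ of the set of straight fields. It is a nonempty complete metric space. Besides $\mathcal P_k$, consider the following open subsets of $\mathcal F$.

- $\mathcal R_k$ is the union of the sets $\mathcal R(K_k,q,1/k)$ over integers $q>k$.
- $\mathcal W_k$ is the union of the sets $\mathcal M(\mathcal U_k,q,q)$ over integers $q\ge1$.
- $\mathcal H_k$ is the set of $X$ such that, for all $w_1,\dots,w_k\in K_k$, there are positive integers $\nu,t$ with $d(\varphi^X_s(w_j),w_j)<1/k$ for all $j$ and all $s\in\{\nu,t,t+\nu+1\}$.

The set $\mathcal H_k$ is open because $K_k^k$ is compact.

**Each of these sets meets $\mathcal S$ in a dense subset.** For $\mathcal P_k$ this is clear. For $\mathcal R_k$ it follows from Lemma 6 with $\beta=0$ and $A=\emptyset$. For $\mathcal W_k$ it follows from Lemma 5 with $A=\emptyset$, followed by Lemma 3.

For $\mathcal H_k$, let $\mathcal O$ be an open neighbourhood of a straight field, and apply Lemma 1 with $K=K_k$. Let $\mathbb T'$ be the union of the circles meeting $K_k$ and of their translates in the $x$ direction by amounts in $[0,1]$. Apply Lemma 2 with $\mathbb T'$ contained in the interior of $\mathbb T$.

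On that interior, replace $\theta$ by the coordinate
$$\psi=\frac1q\int_0^\theta\frac{d\theta'}{\rho(u,\theta')}\in\mathbb R/\mathbb Z .$$
There $\rho\partial_\theta=\omega_0\partial_\psi$, with $\omega_0=1/q$. Let $\partial_x'$ be the coordinate field of $x$ in the coordinates $(x,r,z,\psi)$. Take a smooth $\zeta:W\to[0,1]$ supported in the interior of $\mathbb T$ and equal to $1$ on $\mathbb T'$. Put
$$X_{\kappa,\varepsilon}=\rho\partial_\theta+\zeta\,(\kappa x\,\partial_\psi+\varepsilon\partial'_x)+(1-\zeta)\,\varepsilon\rho\,\partial_x\in\mathcal F .$$
By (S), this field is straight when $\varepsilon>0$. For $0\le\varepsilon s\le1$, its time-$s$ map on $K_k$ is
$$(x,r,z,\psi)\longmapsto\big(x+\varepsilon s,\ r,\ z,\ \psi+(\omega_0+\kappa x)s+\tfrac12\kappa\varepsilon s^2\big). \tag{4}$$

Choose $\eta\in(0,1)$ so that increasing $x$ by at most $\eta$ and changing $\psi$ by less than $5\eta$ moves each point of $K_k$ by less than $1/k$. Fix $\kappa\in(0,1)$ so small that $X_{\kappa,0}\in\mathcal O$ and $\kappa|x|\le\eta$ on $K_k$. Put
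$$c=\kappa\eta/2,\qquad \varepsilon=2/(\kappa\Lambda^2),$$
where $\Lambda$ is a large prime. Then $X_{\kappa,\varepsilon}\in\mathcal O$. Also $\frac12\kappa\varepsilon s^2=s^2/\Lambda^2$, and $s\le c\Lambda^2$ implies $\varepsilon s\le\eta$. Lemma 7, with $m=k$ and $\omega_j=\omega_0+\kappa x(w_j)$, together with (4), shows that $X_{\kappa,\varepsilon}\in\mathcal H_k$.

**Conclusion.** By Baire's theorem, some $X\in\mathcal S$ lies in $\mathcal P_k\cap\mathcal R_k\cap\mathcal W_k\cap\mathcal H_k$ for every $k$. Its time-one map $f$ is proximal by (P). It is weakly mixing because $X$ lies in every $\mathcal W_k$.

For uniform rigidity, let $\delta>0$ be small and let $N$ be the open $\delta$-ball about $p$. There are arbitrarily large $q$ such that $g=f^q$ moves each point of $M\setminus N$ by less than $\delta$. The set $L=\{w:d(w,p)\ge2\delta\}$ is connected and misses the frontier of $g(N)$. It contains a point outside $g(N)$, namely $g(w)$ for any $w$ with $d(w,p)\ge3\delta$. So $L\cap g(N)=\emptyset$. Hence $g$ moves every point of $M$ by less than $3\delta$, and $f$ is uniformly rigid.

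Finally, let $\mathbf w\in M^m$, let $\mathbf f=f\times\dots\times f$, and let $Y$ be the orbit closure of $\mathbf w$. By uniform rigidity $\mathbf w$ is recurrent, so $(Y,\mathbf f)$ is transitive. By [FHLO, Lemma 2.2], it is weakly mixing provided that for every neighbourhood $U$ of $\mathbf w$ in $Y$ there is $\nu>0$ such that both $\mathbf f^\nu(U)$ and $\mathbf f^{\nu+1}(U)$ meet $U$. Since $X$ lies in every $\mathcal H_k$ and $p$ is fixed, there are positive integers $\nu,t$ with
$$\mathbf f^\nu\mathbf w,\quad \mathbf f^t\mathbf w,\quad \mathbf f^{t+\nu+1}\mathbf w\ \in U .$$
This verifies the criterion. ∎

## 6. Proof of Theorem 3

### Non-existence

We use the following results from [LR, Part I]. Let $h$ be an orientation-preserving local homeomorphism of the plane with an isolated fixed point $0$.

1. If the index of $0$ is less than $1$, there is a nondegenerate continuum containing $0$ all of whose points converge to $0$ under forward iteration (a stable branch).
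2. If the index is greater than $1$, every neighbourhood of $0$ contains a closed disc $\Delta$ with $0\in\partial\Delta$ and $h(\Delta)\subset\operatorname{int}\Delta\cup\{0\}$ (an attracting petal).
3. If the index is not $1$, there is a neighbourhood of $0$ such that every forward orbit remaining in it converges to $0$. This is a consequence of Brouwer theory, recalled in [LR].

Together they show that *if the index is not $1$, then some point other than $0$ converges to $0$.*

Let $f$ be a completely scrambled homeomorphism of a compact manifold $M$, with fixed point $p$. Then $p$ is the only periodic point. No other point converges to $p$ under a positive power of $f$, since it would then converge to $p$ under $f$. Also $M$ is connected, since $f$ permutes the components and every orbit accumulates at $p$.

Suppose $\dim M=1$. Then $f^2$ is an orientation-preserving homeomorphism of an interval or a circle, and it has a fixed point. Every orbit of $f^2$ therefore converges to a fixed point, which is impossible. Surfaces with boundary are excluded as well, by restricting $f$ to the boundary.

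Let $M$ be a closed surface. For $k\ge1$, the map $f^{2k}$ preserves the local orientation at its unique fixed point $p$, so its index there is $1$. The Lefschetz formula gives
$$L_k:=\sum_{j=0}^2(-1)^j\operatorname{tr}\big(f_*^{2k}\mid H_j(M;\mathbb Q)\big)=1\qquad(k\ge1).$$
The maps $f_*$ are invertible. By the Cayley–Hamilton theorem, the sequence $(L_k-1)_{k\in\mathbb Z}$ satisfies a linear recurrence whose characteristic polynomial has nonzero constant term. It vanishes for $k\ge1$, so it vanishes for $k=0$. Thus the Euler characteristic of $M$ is $L_0=1$, and $M=\mathbb{RP}^2$.

This excludes $S^1,S^2,\mathbb B^1,\mathbb B^2$. It also excludes $\mathbb B^3$, by restriction to the boundary. The higher-dimensional spheres and balls are covered by Theorem 1.

### Existence on the projective plane

Write $\mathbb{RP}^2=S^2/\pm1$. Let $R_\alpha$ be induced by the rotation through $2\pi\alpha$ about the vertical axis. Let $p$ be the class of the poles, and put $W=\mathbb{RP}^2\setminus\{p\}$.

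Let $\mathcal A$ be the closure in $\mathrm{Diff}^\infty(\mathbb{RP}^2)$ of the maps $gR_\alpha g^{-1}$, where $g$ is a diffeomorphism fixing $p$. It is a Baire space. The maps $f_0=gR_{j/q}g^{-1}$ with $q$ odd are dense in it.

For odd $q$, the rotation $R_{1/q}$ generates a free action of $\mathbb Z/q$ on $W$. Let $W_q$ be the quotient surface. A compactly supported smooth isotopy of $W_q$ starting at the identity lifts to $W$. The end of the lifted isotopy extends to a diffeomorphism $h$ of $\mathbb{RP}^2$ that fixes $p$ and commutes with $R_{1/q}$. Call such an $h$ *admissible*. For admissible $h$,
$$f_\alpha:=ghR_\alpha h^{-1}g^{-1}\longrightarrow f_0\qquad\text{as }\alpha\to j/q .$$

We show that each of the following open conditions on $f\in\mathcal A$ is dense.

*(i) Given $k$, some iterate $f^\nu$ with $\nu>k$ is within uniform distance less than $1/k$ of the identity.* This holds for every $f_0$.

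*(ii) Given an open neighbourhood $N$ of $p$, every forward orbit meets $N$.* Choose a small round open disc $N'\subset g^{-1}(N)$ centred at $p$. Choose a compact meridian arc $I\subset W$ joining the equator to a point of $N'$. It projects to an embedded arc in $W_q$. An isotopy supported in a thin neighbourhood of that arc shrinks it into the image of $N'\setminus\{p\}$.

The resulting admissible $h$ maps $I$ into $N'$, and it fixes some point of every circle of latitude. Every circle of latitude either meets $I$ or lies in $N'$. So every such circle meets the open set $h^{-1}(N')$. For irrational $\alpha$, every forward orbit of $f_\alpha$ therefore meets $N$.

*(iii) Given nonempty open sets $U_1,U_2,V_1,V_2$, some $\nu\ge1$ satisfies $f^\nu(U_i)\cap V_i\ne\emptyset$ for $i=1,2$.* Put $\tau=1/(2q)$. Choose $w_1,w_2\in W$ on different circles of latitude, off the equator. Choose $a_i\in g^{-1}(U_i)\cap W$ and $b_i\in g^{-1}(V_i)\cap W$ so that the eight points $w_i,R_\tau w_i,a_i,b_i$ have distinct images in $W_q$.

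There is an admissible $h$ with $h(w_i)=a_i$ and $h(R_\tau w_i)=b_i$. To obtain it, move the four points one at a time along paths in $W$ avoiding the $\mathbb Z/q$-orbits of the other three. Extend each projected motion to a compactly supported isotopy of $W_q$ fixing the images of those three, and lift. For irrational $\alpha$, positive multiples $\nu\alpha$ come arbitrarily close to $\tau$ modulo $1$. So $f_\alpha$ satisfies (iii).

Intersect these conditions over all $k$ and over a countable base of open sets. By Baire's theorem, some $f\in\mathcal A$ satisfies all of them. It is uniformly rigid by (i) and weakly mixing by (iii). By (ii), its only minimal set is $\{p\}$, so it is proximal. ∎
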